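\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fg}{\mathfrak{g}}

\title{A Converse Theorem for the Double Shuffle Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Keilthy's conjecture that multiple zeta values with summation variables
restricted to a set $A$ satisfy the double shuffle relations only if $A$ is the set of
multiples of an integer. Any infinite family of Euler's decomposition formulas, or of sum
formulas in depth two, already forces this. We also show that no finite family of
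homogeneous relations does, whereas for a $q$-analogue one relation is enough.
\end{abstract}

\section{Introduction}

In this article we show that the double shuffle relations determine, up to a dilation,
the range of summation of the multiple zeta values.

Put $\N=\{1,2,\dots\}$. We call $\bk=(k_1,\dots,k_r)\in\N^r$ \emph{admissible} if
$k_1\ge2$, and write $|\bk|=k_1+\dots+k_r$ for its \emph{weight}. For a complex sequence
$a=(a_n)_{n\ge1}$ consider the series
\[
\zeta_a(\bk):=\sum_{n_1>\dots>n_r>0}\frac{a_{n_1}\cdots a_{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
When $a$ is the indicator function of a set $A\subset\N$ we write $\zeta_A(\bk)$. This
series converges for every admissible $\bk$, and $\zeta_{\N}(\bk)$ is the multiple zeta
value (MZV) $\zeta(\bk)$.

A product of two MZVs has two expansions as a sum of MZVs, see \cite{H,IKZ}. The
\emph{harmonic relations}, also called stuffle relations, come from sorting the summation
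variables. They use only the order of $\N$, so they hold for every $\zeta_A$. The
\emph{shuffle relations} come from iterated integrals, or from partial fractions, and they
use the addition of $\N$. Together the two families are the \emph{double shuffle
relations}. They are homogeneous in the weight. Since
$\zeta_{\alpha\N}(\bk)=\alpha^{-|\bk|}\zeta(\bk)$, they hold for $A=\alpha\N$ with any
$\alpha\in\N$.

Keilthy \cite{K} calls the $\zeta_a(\bk)$ \emph{harmonic multiple Dirichlet series}. He
shows that they satisfy the harmonic relations exactly when all $a_n$ lie in $\{0,1\}$
\cite[Proposition~4.2]{K}. He conjectures that the sets $\alpha\N$ give the only non-zero
solutions of the double shuffle relations \cite[Conjecture~4.3]{K}.

We prove this conjecture from much weaker hypotheses. It is enough that the shuffle
relation for $\zeta_A(k)\zeta_A(l)$ hold for infinitely many pairs $(k,l)$, chosen in any
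way. It is also enough that the sum formula of depth two hold in infinitely many weights
(Theorem~\ref{thm:converse}). The second statement rests on a maximum principle: the sum
formula makes each gap of $A$ a weighted mean of the other gaps.

The word ``infinitely'' cannot be dropped. For every $w$ we construct a set $A\subset\N$,
with only $O(\log x)$ elements below $x$, on which all MZVs of weight at most $w$ take
their usual values up to a dilation (Theorem~\ref{thm:finite}). The main step is to show
that the generating series of the values $\zeta_A(\bk)$, for varying $A$, fill an open
subset of a nilpotent Lie group. The closest earlier results are those of Kova\v{c}
\cite{Ko} and Kova\v{c} and Tao \cite{KT}, who proved that the vectors
$\bigl(\sum_{n\in A}1/(n+i)\bigr)_{0\le i<d}$ fill a set with non-empty interior, for
$d=3$ and for all $d$ respectively. In our case the group is not commutative, and the
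point to be reached is prescribed.

Section~\ref{sec:infinite} contains the proof of the conjecture. The sets just described
are constructed in Section~\ref{sec:finite}. In Section~\ref{sec:q} we turn to a
$q$-analogue, for which the double shuffle relation of lowest weight already determines
the set.

\section{Infinitely many relations}\label{sec:infinite}

\subsection{Relations of depth two}

The shuffle relation for two series of depth one is Euler's decomposition formula
\begin{equation}\label{eq:E}
\zeta_a(k)\zeta_a(l)=\sum_{i=0}^{k-1}\binom{l-1+i}{i}\zeta_a(l+i,k-i)
+\sum_{i=0}^{l-1}\binom{k-1+i}{i}\zeta_a(k+i,l-i),
\end{equation}
where $k,l\ge2$. The regularized double shuffle relation corresponding to $l=1$ is
Euler's sum formula
\begin{equation}\label{eq:S}
\sum_{i=1}^{k-2}\zeta_a(k-i,i)=\zeta_a(k),\qquad k\ge3 .
\end{equation}
The aim of this section is the following theorem.

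\begin{theorem}\label{thm:converse}
For a non-empty set $A\subset\N$ the following conditions are equivalent.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $A=\alpha\N$ for some $\alpha\in\N$.
\item[$(2)$] The values $\zeta_A(\bk)$ satisfy all shuffle relations.
\item[$(3)$] They satisfy \eqref{eq:E} for infinitely many pairs $(k,l)$.
\item[$(4)$] They satisfy \eqref{eq:S} for infinitely many $k$.
\end{enumerate}
\end{theorem}

Let $\Delta_a(k,l)$ be the left side of \eqref{eq:E} minus the right side. Set
\[
\varphi_{k,l}(m,N):=\sum_{i=0}^{k-1}\binom{l-1+i}{i}\frac{1}{N^{l+i}\,m^{k-i}},
\qquad
\Phi_{k,l}:=\varphi_{k,l}+\varphi_{l,k}.
\]
The right side of \eqref{eq:E} is $\sum_{N>m>0}a_Na_m\Phi_{k,l}(m,N)$. We use the
classical partial fraction identity
\begin{equation}\label{eq:pf}
\frac1{m^kn^l}=\varphi_{k,l}(m,m+n)+\varphi_{l,k}(n,m+n),
\end{equation}
which follows by induction on $k+l$ from
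$\frac1{mn}=\frac1{m+n}\bigl(\frac1m+\frac1n\bigr)$. Multiply \eqref{eq:pf} by $a_ma_n$,
sum over $m$ and $n$, and exchange $m$ and $n$ in the last term. Whenever the series
converge absolutely, this gives
\begin{equation}\label{eq:defect}
\Delta_a(k,l)=\sum_{N>m>0}a_m\,(a_{N-m}-a_N)\,\Phi_{k,l}(m,N).
\end{equation}

We also need a uniqueness statement for Dirichlet series with polynomial coefficients.

\begin{lemma}\label{lem:unique}
Let $P_1,P_2,\dots$ be polynomials such that $|P_N(k)|\le CN^2k^d$ for all $N,k\in\N$,
with constants $C$ and $d$. If $\sum_NP_N(k)N^{-k}=0$ for infinitely many integers
$k\ge4$, then every $P_N$ is zero.
\end{lemma}

\begin{proof}
Otherwise take the least $N_0$ with $P_{N_0}\ne0$. For large $k$ the number
$|P_{N_0}(k)|$ is bounded below by a positive constant. The terms with $N>N_0$ contribute
$O\bigl(k^d(N_0+1)^{-k}\bigr)=o(N_0^{-k})$. Hence the sum is non-zero for all large $k$.
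\end{proof}

\subsection{The case where both exponents grow}

Here we allow complex coefficients, and the harmonic relations play no role.

\begin{proposition}\label{prop:large}
Let $a$ be a non-zero complex sequence with $|a_n|\le Cn^{\sigma}$, where $\sigma\ge0$.
Suppose that $\Delta_a(k,l)=0$ along a sequence of pairs with $\min(k,l)\to\infty$. Then
there are $\alpha\in\N$ and $c\ne0$ such that $a_n=c$ if $\alpha\mid n$, and $a_n=0$
otherwise.
\end{proposition}

\begin{proof}
We may assume that $k\ge l>2\sigma+2$, so that all series below converge absolutely. Let
$\alpha$ be the least integer with $c:=a_\alpha\ne0$, and let $b$ be $c$ times the
indicator function of $\alpha\N$. Note that
\begin{equation}\label{eq:b}
b_mb_{N-m}=b_mb_N,\qquad N>m>0 .
\end{equation}
Assume that $a\ne b$, and let $N_0$ be the least integer with $a_{N_0}\ne b_{N_0}$. Then
$N_0>\alpha$. We split \eqref{eq:defect} according to the value of $N$.

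The terms with $N<N_0$ vanish by \eqref{eq:b}. By \eqref{eq:b} again, the terms with
$N=N_0$ add up to
\[
c\,(b_{N_0}-a_{N_0})\sum_{\substack{0<m<N_0\\ \alpha\mid m}}\Phi_{k,l}(m,N_0).
\]
As $\Phi_{k,l}$ is positive, this has modulus at least
$|c|\,|b_{N_0}-a_{N_0}|\,\Phi_{k,l}(\alpha,N_0)$.

Finally let $N>N_0$. Only the terms with $m\ge\alpha$ can be non-zero. The function
$\Phi_{k,l}(m,N)$ is a positive combination of monomials $m^{-i}N^{-j}$ with $i\ge1$ and
$j\ge l$, and therefore
\[
\Phi_{k,l}(m,N)\le(N_0/N)^l\,\Phi_{k,l}(\alpha,N_0),\qquad m\ge\alpha,\quad N>N_0 .
\]
Thus $\Delta_a(k,l)=0$ implies
\[
0<|c|\,|b_{N_0}-a_{N_0}|\le 2C^2\sum_{N>N_0}N^{2\sigma+1}(N_0/N)^l .
\]
The right side tends to $0$ as $l\to\infty$, a contradiction.
\end{proof}

The sequences in Proposition~\ref{prop:large} satisfy
$\zeta_a(k_1,\dots,k_r)=c^r\alpha^{-|\bk|}\zeta(\bk)$. The shuffle product adds depths as
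well as weights, so they satisfy all shuffle relations. Hence the proposition describes
all solutions of polynomial growth of the shuffle relations alone.

\subsection{The case where one exponent is fixed}

When $l$ stays bounded, the terms with $N>N_0$ above are no longer negligible. We expand
$\Delta_A(k,l)$ as a Dirichlet series in $k$ instead.

\begin{proposition}\label{prop:fixed}
Let $A\subset\N$ be non-empty and let $l\ge2$. If $\Delta_A(k,l)=0$ for infinitely many
$k$, then $A=\alpha\N$ for some $\alpha\in\N$.
\end{proposition}

\begin{proof}
By \eqref{eq:pf} we have
\[
\Phi_{k,l}(m,N)=\frac1{m^k(N-m)^l}-\varphi_{l,k}(N-m,N)+\varphi_{l,k}(m,N).
\]
Each of the three terms is summable over $N>m>0$. For $N\in A$ and $s\ge1$ put
\[
d_s(N):=\sum_{\substack{m\in A\\ m<N}}\Bigl(\frac1{(N-m)^s}-\frac1{m^s}\Bigr).
\]
Summing the first term over the larger variable first, and the other two over the smaller
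variable first, we find $\Delta_A(k,l)=\sum_{N\in A}P_N(k)N^{-k}$, where
\begin{equation}\label{eq:PN}
P_N(k)=\zeta_A(l)-\sum_{\substack{N'\in A\\ N'>N}}\frac1{(N'-N)^l}
+\sum_{i=0}^{l-1}\binom{k-1+i}{i}\frac{d_{l-i}(N)}{N^i}.
\end{equation}
This is a polynomial in $k$ of degree at most $l-1$. Since $|d_s(N)|\le N$ and
$\binom{k-1+i}{i}\le k^i$, Lemma~\ref{lem:unique} applies and gives $P_N=0$ for all
$N\in A$. As $l-1\ge1$, the coefficient of $k^{l-1}$ in \eqref{eq:PN} is
$d_1(N)/((l-1)!\,N^{l-1})$. Hence
\[
d_1(N)=0,\qquad N\in A .
\]

Let $\alpha=\min A$, and suppose that the first $r$ elements of $A$ are
$\alpha,2\alpha,\dots,r\alpha$. If $A$ has a further element, the next one is a zero of
\[
x\longmapsto\sum_{j=1}^r\Bigl(\frac1{x-j\alpha}-\frac1{j\alpha}\Bigr),\qquad x>r\alpha .
\]
This function is strictly decreasing and vanishes at $(r+1)\alpha$, so the next element
is $(r+1)\alpha$. By induction, either $A=\alpha\N$ or $A=\{\alpha,\dots,r\alpha\}$ for
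some $r$. In the second case the symmetry $m\mapsto r\alpha-m$ shows that
$d_s(r\alpha)=0$ for all $s$. Then \eqref{eq:PN} gives $P_{r\alpha}=\zeta_A(l)>0$, which
is impossible.
\end{proof}

\subsection{The sum formula}

\begin{proposition}\label{prop:sum}
Let $A\subset\N$ be non-empty. If $\zeta_A$ satisfies \eqref{eq:S} for infinitely many
$k$, then $A=\alpha\N$ for some $\alpha\in\N$.
\end{proposition}

\begin{proof}
For $N>m>0$, summing a geometric progression gives
\[
\sum_{i=1}^{k-2}\frac1{N^{k-i}m^i}
=\frac1{m^{k-1}}\Bigl(\frac1{N-m}-\frac1N\Bigr)-\frac1{N^{k-1}(N-m)} .
\]
Both terms on the right are summable when $k\ge3$. Hence the left side of \eqref{eq:S}
minus the right side equals $\sum_{m\in A}F(m)\,m^{1-k}$, where
\[
F(m):=\sum_{\substack{N\in A\\ N>m}}\Bigl(\frac1{N-m}-\frac1N\Bigr)
-\sum_{\substack{n\in A\\ n<m}}\frac1{m-n}-\frac1m .
\]
We have $|F(m)|\le 2(1+\log m)$. So $F(m)=0$ for all $m\in A$, by Lemma~\ref{lem:unique}.
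If $A$ had a largest element, $F$ would be negative there. Thus $A$ is infinite.

Write $A=\{n_1<n_2<\cdots\}$ and $n_0=0$. For $j\ge0$ and $s\ge1$ put
\[
g_j:=n_{j+1}-n_j,\qquad D(j,s):=n_{j+s}-n_j,
\]
so that $D(j+1,s)-D(j,s)=g_{j+s}-g_j$. The equations $F(n_j)=0$ read
\begin{equation}\label{eq:equilibrium}
\sum_{s\ge1}\Bigl(\frac1{D(j,s)}-\frac1{n_{j+s}}\Bigr)-\sum_{s=1}^{j}\frac1{D(j-s,s)}=0 ,
\end{equation}
and this also holds, trivially, for $j=0$. Subtract \eqref{eq:equilibrium} from the same
equation with $j+1$ in place of $j$. The terms $1/n_{j+s}$ telescope to $1/n_{j+1}$, which
cancels the term $1/D(0,j+1)$. What remains is
\begin{equation}\label{eq:mean}
\sum_{s\ge1}\frac{g_j-g_{j+s}}{D(j,s)\,D(j+1,s)}
+\sum_{s=1}^{j}\frac{g_j-g_{j-s}}{D(j-s,s)\,D(j+1-s,s)}=0,\qquad j\ge0 .
\end{equation}
The gaps $g_j$ are positive integers, so we can choose $j$ with $g_j$ minimal. Then no
term of \eqref{eq:mean} is positive, and therefore all terms vanish. Every gap other than
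$g_j$ occurs in one of them. Hence all gaps are equal to $g_0=n_1$, and $A=n_1\N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Condition (1) implies (2) and (4), because these relations hold for MZVs and are
homogeneous in the weight. Clearly (2) implies (3), and (4) implies (1) by
Proposition~\ref{prop:sum}.

Assume (3). Since \eqref{eq:E} is symmetric in $k$ and $l$, it holds for infinitely many
pairs with $k\ge l$. If $l$ is unbounded on these pairs, we apply
Proposition~\ref{prop:large}. Otherwise some value of $l$ occurs infinitely often, and we
apply Proposition~\ref{prop:fixed}. In both cases we obtain (1). \qed

\begin{corollary}[Keilthy's conjecture]
Let $a$ be a non-zero complex sequence of polynomial growth. Suppose that the series
$\zeta_a(\bk)$ satisfy the harmonic relations and the shuffle relations whenever they
converge absolutely. Then $a$ is the indicator function of $\alpha\N$ for some
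$\alpha\in\N$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:large}, $a$ is $c\ne0$ times such an indicator function. The
harmonic relation $\zeta_a(2)^2=2\zeta_a(2,2)+\zeta_a(4)$ then gives $c^2=c$.
\end{proof}

\section{Finitely many relations}\label{sec:finite}

In this section we prove the following theorem.

\begin{theorem}\label{thm:finite}
For every $w\ge2$ there are an integer $\alpha\in\N$ and a set $A\subset\N$ such that
$\#\{n\in A\mid n\le x\}=O(\log x)$ as $x\to\infty$, and
\[
\zeta_A(\bk)=\alpha^{-|\bk|}\zeta(\bk)
\]
for all admissible indices $\bk$ of weight at most $w$.
\end{theorem}

Such a set is not of the form $\beta\N$. Yet it satisfies every homogeneous polynomial
relation of weight at most $w$ that holds among MZVs. Together with
Theorem~\ref{thm:converse} this gives a complete answer in depth two.

\begin{corollary}
A family of relations of the form \eqref{eq:E} or \eqref{eq:S} characterizes the sets
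$\alpha\N$ among the non-empty subsets of $\N$ if and only if the family is infinite.
\end{corollary}

\subsection{Generating series}

Fix $w\ge2$. Give the letter $y_k$ the weight $k$, and let $\mathcal R$ be the quotient
of the free algebra $\R\langle y_1,y_2,\dots\rangle$ by the words of weight greater than
$w$. Define $t(x)\in\mathcal R$ and $p_k\in\mathcal R$ by
\[
t(x):=1+\sum_{k=1}^wx^ky_k,\qquad \log t(x)=\sum_{k=1}^wx^kp_k .
\]
Then $p_k$ is homogeneous of weight $k$, and $p_1=y_1$. Let $\fg$ be the nilpotent Lie
algebra generated by $p_1,\dots,p_w$. The set $G:=\exp\fg$ is closed in $\mathcal R$ and
is a Lie group with Lie algebra $\fg$. It contains every $t(x)$. For $\rho>0$ the
substitution $y_k\mapsto\rho^ky_k$ defines an automorphism $\delta_\rho$ of $G$.

For a finite set $F=\{\nu_1<\dots<\nu_r\}$ of positive real numbers put
\[
Z(F):=t(1/\nu_r)\cdots t(1/\nu_1)\in G .
\]
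If $F=\{\nu_1<\nu_2<\cdots\}$ is infinite and $\sum1/\nu_i<\infty$, we define $Z(F)\in G$
as the limit of these products. In both cases the coefficient of
$y_{k_1}\cdots y_{k_m}$ in $Z(F)$ is $\zeta_F(k_1,\dots,k_m)$, defined by the same sum as
for subsets of $\N$. We have
\begin{equation}\label{eq:rules}
Z(\rho F)=\delta_{1/\rho}\bigl(Z(F)\bigr),\qquad
Z(F\cup F')=Z(F')\,Z(F)\quad\text{if }\max F<\min F' .
\end{equation}

\subsection{Moving the first integers}

For a word $v=y_{k_1}\cdots y_{k_m}$ of any weight, set
\[
M_v(s_1,\dots,s_r):=\sum_{r\ge i_1>\dots>i_m\ge1}s_{i_1}^{k_1}\cdots s_{i_m}^{k_m},
\qquad
H_v(j):=M_v\Bigl(1,\frac12,\dots,\frac1{j-1}\Bigr).
\]
The next lemma is known, see \cite{AS} and, for a recent related result, \cite{HMS}. We
include the usual proof by taking differences.

\begin{lemma}\label{lem:indep}
Suppose that $\sum_vr_v(j)H_v(j)=0$ for all large $j\in\N$, where the sum is finite and
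the $r_v$ are rational functions. Then all $r_v$ are zero.
\end{lemma}

\begin{proof}
Assume that a non-trivial relation exists. Choose one in which the greatest length $m$ of
a word is minimal and, subject to this, the number of words of length $m$ is minimal. We
have $m\ge1$, and we may assume that $r_{v_0}=1$ for a word $v_0=y_{k_0}u$ of length $m$.
Since $H_{y_kv}(j+1)=H_{y_kv}(j)+j^{-k}H_v(j)$, taking the difference in $j$ gives
\[
\sum_v\Bigl(r_v(j+1)-r_v(j)+\sum_kr_{y_kv}(j+1)\,j^{-k}\Bigr)H_v(j)=0 .
\]
This relation contains no longer words and fewer words of length $m$, so it is trivial.
Thus $r_v$ is constant for each word $v$ of length $m$, and
\[
r_u(j+1)-r_u(j)=-\sum_kr_{y_ku}\,j^{-k}.
\]
The right side has exactly one pole. The left side has none if $r_u$ is a polynomial.
Otherwise it has at least two, coming from the first and the last pole of $r_u$ in a
coset of $\mathbb Z$. This is a contradiction.
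\end{proof}

\begin{proposition}\label{prop:submersion}
There is an $M\in\N$ such that the map
$(\nu_1,\dots,\nu_M)\mapsto Z(\{\nu_1,\dots,\nu_M\})\in G$ is a submersion at the point
$(1,2,\dots,M)$.
\end{proposition}

\begin{proof}
Put $\tau(x):=t(x)^{-1}t'(x)\in\fg$ and $Q_j:=Z(\{1,\dots,j-1\})$, with $Q_1=1$. At the
given point, the value of $Z^{-1}\,\partial Z/\partial\nu_j$ is
$-j^{-2}Q_j^{-1}\tau(1/j)Q_j$, which does not depend on $M\ge j$. As $\fg$ has finite
dimension, it suffices to show that the vectors $Q_j^{-1}\tau(1/j)Q_j$ $(j\in\N)$ span
$\fg$. Let $\ell$ be a linear form on $\fg$ which vanishes on all of them.

Let $g=t(s_r)\cdots t(s_1)$ with $r\ge0$ and $s_i\in\R$. The coefficients of $g$ are the
numbers $M_v(s_1,\dots,s_r)$, and those of $g^{-1}$ are polynomials in them. By the
harmonic product \cite{H}, a product of functions $M_v$ is a linear combination of such
functions, with coefficients independent of $r$. Hence there are finitely many
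polynomials $r_v$ such that
\[
\ell\bigl(g^{-1}\tau(x)g\bigr)=\sum_vr_v(x)\,M_v(s_1,\dots,s_r)
\]
for all $x$ and all such $g$. Taking $x=1/j$ and $g=Q_j$, we see from
Lemma~\ref{lem:indep} that all $r_v$ are zero. So $\ell$ vanishes on the span
$V\subset\fg$ of all the vectors $g^{-1}\tau(x)g$.

The space $V$ is stable under conjugation by each $t(s)^{-1}$. This operator is
unipotent, so $V$ is stable under its logarithm $-\operatorname{ad}\log t(s)$, and
therefore under each $\operatorname{ad}p_k$. Thus $V$ is an ideal of $\fg$. Moreover
\[
\tau(x)\equiv\sum_{k=1}^wkx^{k-1}p_k\pmod{[\fg,\fg]},
\]
which shows that $V+[\fg,\fg]=\fg$. Since $\fg$ is nilpotent, it follows that $V=\fg$ and
$\ell=0$.
\end{proof}

From now on we fix such an $M$. By a \emph{block} we mean a set $\{\nu_1,\dots,\nu_M\}$ of
rational numbers with $|\nu_j-j|<1/3$ for all $j$. Put
\[
g_0:=Z(\{1,\dots,M\}),\qquad \Sigma:=\{Z(F)\mid F\text{ is a block}\}.
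\]
A submersion is an open map, and rational points are dense. Hence there is an open
neighbourhood $\Omega$ of $g_0$ in $G$ such that
\begin{equation}\label{eq:dense}
\Omega\subset\overline{\Sigma}.
\end{equation}

\subsection{An open set of values}

Set $\lambda:=2M$ and $\delta:=\delta_{1/\lambda}$. Every block lies in the interval
$(2/3,M+1/3)$. So for any blocks $F_0,F_1,\dots$ the sets
$F_0,\lambda F_1,\lambda^2F_2,\dots$ follow each other in increasing order. The next proof
uses the familiar covering argument for the attractor of a finite system of contractions,
cf.\ \cite{Hu}.

\begin{proposition}\label{prop:open}
There are a non-empty open set $U\subset G$ and a finite collection $\mathcal B$ of blocks
such that every $u\in U$ can be written as
\[
u=Z\Bigl(\bigcup_{r\ge0}\lambda^rF_r\Bigr),\qquad F_r\in\mathcal B .
\]
\end{proposition}

\begin{proof}
Let $z:=Z\bigl(\bigcup_{r\ge0}\lambda^r\{1,\dots,M\}\bigr)$. By \eqref{eq:rules} we have
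$z=\delta(z)g_0$. So we can choose an open neighbourhood $U$ of $z$ in $G$ whose closure
$\overline U$ is compact and satisfies $\delta(z)^{-1}\overline U\subset\Omega$.

Let $u\in\overline U$. For $g=\delta(z)^{-1}u\in\Omega$ we have
$ug^{-1}=\delta(z)\in\delta(U)$. The set $\delta(U)$ is open, so by \eqref{eq:dense} there
is also a $g\in\Sigma$ with $ug^{-1}\in\delta(U)$. Thus the open sets $\delta(U)Z(F)$,
where $F$ runs over all blocks, cover $\overline U$. Let $\mathcal B$ index a finite
subcover.

Starting from $u_0=u\in U$, we can now choose successively $F_r\in\mathcal B$ and
$u_{r+1}\in U$ with $u_r=\delta(u_{r+1})Z(F_r)$. By \eqref{eq:rules},
\[
u=\delta^r(u_r)\,Z\bigl(F_0\cup\lambda F_1\cup\dots\cup\lambda^{r-1}F_{r-1}\bigr),
\qquad r\ge1 .
\]
The $u_r$ are bounded, so $\delta^r(u_r)\to1$. Letting $r\to\infty$ we get the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

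First we find an element of $G$ whose coefficients are the MZVs. For $L\ge M$ put
\[
R_L:=Z(\{M+1,\dots,L\}),\qquad h_L:=\sum_{M<j\le L}\frac1j,\qquad
R_L':=e^{-h_Ly_1}R_L\in G .
\]
Since $t(1/L)\,e^{-y_1/L}=1+O(L^{-2})$, we have
\[
R_L'\,(R_{L-1}')^{-1}=e^{-h_Ly_1}\bigl(t(1/L)\,e^{-y_1/L}\bigr)e^{h_Ly_1}
=1+O\bigl(L^{-2}(\log L)^w\bigr).
\]
Therefore $R_L'$ converges to an element $R\in G$. Left multiplication by $e^{hy_1}$ does
not change the coefficient of a word which does not begin with $y_1$. Also
$R_Lg_0=Z(\{1,\dots,L\})$. It follows that, for admissible $\bk$ of weight at most $w$ and
for any real $h$, the coefficient of $y_{k_1}\cdots y_{k_r}$ in $e^{hy_1}Rg_0$ is
$\zeta(\bk)$.

Fix $L>M$ so large that $(R_L')^{-1}Rg_0\in\Omega$, and set
\[
T:=e^{h_Ly_1}Rg_0 .
\]
Then $R_L^{-1}T=(R_L')^{-1}Rg_0$ belongs to $\Omega$. Take $U$ and $\mathcal B$ from
Proposition~\ref{prop:open}, and a point $z\in U$. As $\delta^s(z)\to1$ for $s\to\infty$,
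we can fix $s\in\N$ such that
\[
\tfrac23\lambda^s>L,\qquad g_1:=R_L^{-1}\,\delta^s(z)^{-1}\,T\in\Omega .
\]
The element $Tg_1^{-1}R_L^{-1}=\delta^s(z)$ lies in the open set $\delta^s(U)$. By
\eqref{eq:dense} the same is true with $g_1$ replaced by $Z(F)$, for a suitable block $F$.
In other words,
\[
T=\delta^s(u)\,R_L\,Z(F)\qquad\text{for some }u\in U .
\]
Write $u$ as in Proposition~\ref{prop:open}. Then \eqref{eq:rules} gives $T=Z(A')$, where
\[
A':=F\cup\{M+1,\dots,L\}\cup\bigcup_{r\ge0}\lambda^{s+r}F_r,\qquad F_r\in\mathcal B .
\]
Hence $\zeta_{A'}(\bk)=\zeta(\bk)$ for all admissible $\bk$ of weight at most $w$.

The collection $\mathcal B$ is finite and $\lambda$ is an integer, so the elements of $A'$
have a common denominator $\alpha$. The set $A:=\alpha A'\subset\N$ satisfies
$\zeta_A(\bk)=\alpha^{-|\bk|}\zeta(\bk)$ for these indices. It has $O(\log x)$ elements
below $x$, because each block has $M$ elements. \qed

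\section{A $q$-analogue}\label{sec:q}

Let $q$ be a formal variable and put $x_n:=q^n/(1-q^n)$. One can expand
$\bigl(\sum_{n}x_n\bigr)^2$ either by sorting the two summation variables or by means of
the identity $x_mx_n=x_{m+n}(1+x_m+x_n)$. Comparing the results gives
\begin{equation}\label{eq:q}
\sum_{n\in A}x_n^2=\sum_{\substack{n,m\in A\\ n>m}}x_n
\end{equation}
for $A=\N$. This is the relation of lowest weight among the double shuffle relations for
$q$-series of Takeyama \cite{T}. In contrast to Theorem~\ref{thm:finite}, it determines
$A$ by itself.

\begin{theorem}
A non-empty set $A\subset\N$ satisfies \eqref{eq:q} in $\mathbb Z[[q]]$ if and only if
$A=\alpha\N$ for some $\alpha\in\N$.
\end{theorem}

\begin{proof}
The identity for $\alpha\N$ is the identity for $\N$ with $q$ replaced by $q^\alpha$.

For the converse put $r_A(n):=\#\{m\in A\mid m<n\}$. The coefficient of $q^N$ in the left
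side of \eqref{eq:q} minus the right side is
\[
c_A(N):=\sum_{\substack{n\in A\\ n\mid N}}\Bigl(\frac Nn-1-r_A(n)\Bigr).
\]
Let $\alpha=\min A$ and $B=\alpha\N$, and suppose that $A\ne B$. Let $N$ be the least
integer that belongs to exactly one of $A$ and $B$, so that $N>\alpha$. The proper divisors
of $N$ contribute equally to $c_A(N)$ and to $c_B(N)=0$. The divisor $n=N$ occurs in only
one of the two sums, where it contributes $-r_A(N)=-r_B(N)\ne0$. Hence $c_A(N)\ne0$, and
\eqref{eq:q} fails for $A$.
\end{proof}

\end{document}
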